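# A change of sign exchanges the $9\mathbf A_2$-configurations of Kohel, Roulleau and Sarti

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohel, Roulleau and Sarti constructed nine new $9\mathbf A_2$-configurations on the K3 double plane branched along the dual of a smooth cubic. Using computer calculations and the Torelli theorem, they proved that these lie in the orbit of the natural configuration under the automorphism group. We give a short elementary proof. For the cubic $y^2=g(x)$, the K3 surface has the birational model
$$y_1^2=g(x_1)+(x_1-x_2)^3,\qquad y_2^2=g(x_2)+(x_2-x_1)^3,$$
and the required automorphism is $y_2\mapsto -y_2$. The same argument constructs the configurations, and it applies to every smooth cubic with nonzero $j$-invariant.

## 1. Introduction

Let $E\subset\mathbb P^2$ be a smooth complex cubic. Its dual curve $C\subset\check{\mathbb P}^2$ is an irreducible sextic whose singularities are nine ordinary cusps. These cusps are the tangent lines $T_P$ at the nine flexes $P$ of $E$.

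Let $\eta:X\to\check{\mathbb P}^2$ be the minimal resolution of the double cover branched along $C$. Then $X$ is a K3 surface. The map $\eta$ contracts eighteen $(-2)$-curves, two over each cusp. They form a *$9\mathbf A_2$-configuration* $\mathcal A$, that is, nine disjoint pairs of $(-2)$-curves, each pair having intersection number one.

Call a conic in $\check{\mathbb P}^2$ *special* if it contains at least six cusps.

**Theorem 1.** *Assume $j(E)\neq0$, and let $O$ be any flex.*

*(a) There are exactly twelve special conics. They are smooth, each contains exactly six cusps, and eight of them contain $T_O$.*

*(b) There is a unique quartic $\Gamma_O$ that has a triple point at $T_O$ and contains the other eight cusps. It is irreducible.*

*(c) Let $\mathcal B_O$ be the set of irreducible curves on $X$ that map onto $\Gamma_O$ or onto a special conic through $T_O$. There is an involution of $X$ exchanging $\mathcal B_O$ and $\mathcal A$. In particular, the nine sets $\mathcal B_O$ are $9\mathbf A_2$-configurations in the $\operatorname{Aut}(X)$-orbit of $\mathcal A$.*

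For the Hesse cubic $x^3+y^3+z^3=3\lambda xyz$ with $\lambda^3\ne1$, the hypothesis is $\lambda(\lambda^3+8)\neq0$. The configuration $\mathcal A$ and the nine $\mathcal B_O$ are then the $\mathcal A_0$ and $\mathcal A_1,\dots,\mathcal A_9$ of [KRS].

### Previous work

The orbit statement in (c), for generic $\lambda$, is the main theorem of Kohel, Roulleau and Sarti [KRS, Theorem 2 and §5.4]. They find the conics and quartics by computer. Assuming Picard number 19, they then compute an integral basis of the Néron–Severi lattice and an isometry given by a $19\times19$ matrix. They check its action on the discriminant group and prove it effective using a computer-found curve of degree 7. Finally they apply the Torelli theorem.

Later papers treat general order 3 Kummer surfaces of Picard number 19. Roulleau and Sarti [RS] compare configurations by lattice computations and the Torelli theorem. Roulleau [R] counts their orbits using Fourier–Mukai partners and quaternion orders. I know of no earlier proof of the orbit statement that avoids the Torelli theorem.

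The twelve conics underlie the twelve torus structures of a nine-cuspidal sextic; see Degtyarev [D]. Their configuration was also found by Dolgachev, Laface, Persson and Urzúa [DLPU]. The group-law argument in Step 1 below is classical, and a similar one appears in [DLPU, §4].

### What is new

The new ingredient is the model in the abstract, in which the automorphism is a change of sign. The proof uses no computer, lattice theory, Hodge theory or elliptic fibrations, and no result from the papers above. It replaces genericity by the explicit condition $j(E)\ne0$, so it also covers surfaces of Picard number 20. When $j(E)=0$ the configurations themselves degenerate (see Step 4).

Section 2 is the complete proof of Theorem 1. Section 3 recovers the curve-by-curve form of the theorem stated in [KRS, §5.4].

### Two classical facts

**(M)** *A birational map between minimal non-ruled smooth projective surfaces is an isomorphism* [B, Theorem V.19]. Hence every birational self-map of $X$ is an automorphism. Also, every birational map from a smooth quasi-projective surface to $X$ is a morphism: compactify the surface and contract it to a minimal model.

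**(St)** (Steiner.) *Let $\rho:L\to L'$ be a projectivity between distinct lines of $\mathbb P^2$ that does not fix $L\cap L'$. Then the lines joining $z\in L$ to $\rho(z)$ form a smooth conic in $\check{\mathbb P}^2$, which contains $L$ and $L'$.* Indeed, in suitable coordinates $\rho(1:t:0)=(0:1:t)$, and the joining line is $(t^2:-t:1)$.

## 2. Proof of Theorem 1

Take $O$ as the origin of the group law, so that the flexes form the group $E[3]$. Choose coordinates in which
$$E:\quad y^2=g(x)=x^3+ax+b$$
and $T_O$ is the line at infinity. The hypothesis $j(E)\neq0$ means $a\ne0$.

### Step 1. An upper bound for the number of special conics

The Gauss map $E\to C$ is given by quadrics, and its derivative vanishes at the flexes. So a conic pulls back to an effective divisor linearly equivalent to $12\,O$. This divisor has multiplicity at least 2 at $P$ whenever the conic contains $T_P$.

A special conic therefore contains exactly six cusps $T_{P_1},\dots,T_{P_6}$, and $2\sum P_i=0$. Thus $\sum P_i=0$ in $E[3]$. Since all nine flexes sum to zero, the three omitted flexes sum to zero and are collinear.

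The six cusps determine the conic, since otherwise a pencil of conics through them would have a member through a seventh cusp. There are twelve collinear triples of flexes, and eight of them avoid $O$. So there are at most twelve special conics, and at most eight through $T_O$.

### Step 2. The model and the involution

The lines $y=mx+c$ form an affine chart of $\check{\mathbb P}^2$. Write
$$g(x)-(mx+c)^2=z^3+pz+q,\qquad z=x-\tfrac13m^2 .$$
Here $p$ and $q$ are polynomials in $m,c$, and
$$p=a-2mc-\tfrac13m^4. \tag{1}$$
The eight cusps other than $T_O$ are the points $p=q=0$.

The discriminant $-4p^3-27q^2$ vanishes exactly on $C$. It has degree at most 8, because the coefficients of $g(x)-(mx+c)^2$ have degree at most 2 in $m,c$. It is therefore a reduced equation of the sextic. So over this chart, away from the cusps, $X$ is the surface
$$w^2=-4p^3-27q^2. \tag{2}$$

Let $S$ be the locally closed subset of $\mathbb A^4$ given by
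$$y_1^2=g(x_1)+(x_1-x_2)^3,\qquad y_2^2=g(x_2)+(x_2-x_1)^3, \tag{3}$$
with $x_1\ne x_2$ and $(y_1,y_2)\ne(0,0)$.

It is a smooth surface, since the Jacobian minor in $x_i,y_i$ is $\pm6y_i(x_1-x_2)^2$. It is irreducible, since neither right-hand side of (3), nor their product, is a square. Indeed, their leading forms are $2x_1-x_2$ and $2x_2-x_1$, each multiplied by $x_1^2-x_1x_2+x_2^2$.

Let $\pi:S\to\check{\mathbb P}^2$ send a point to the line through $(x_1,y_1)$ and $(x_2,y_2)$.

**Lemma 2.** *There is a birational morphism $\psi:S\to X$ with $\eta\psi=\pi$. Its inverse is given by*
$$x_1=\frac{m^2}3+\frac{-9q+w}{6p},\qquad x_2=\frac{m^2}3+\frac{-9q-w}{6p},\qquad y_i=mx_i+c. \tag{4}$$

*Proof.* On the open set $x_1\ne x_2$ of $\mathbb A^4$, use the coordinates $m,c,s,d$, with $d\ne0$, defined by
$$y_i=mx_i+c,\qquad x_1=\tfrac13m^2+s+d,\qquad x_2=\tfrac13m^2+s-d.$$
Equations (3) become $(s\pm d)^3+p(s\pm d)+q=\mp8d^3$. Taking their difference and sum shows that they are equivalent to
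$$p=-3s^2-9d^2,\qquad q=-\tfrac23ps.$$
Where $p\neq0$, these say that $s=-3q/(2p)$ and $(6pd)^2=-4p^3-27q^2$. So $w=6pd$ defines a birational map to (2), with inverse (4). It is a morphism to $X$ by (M). ∎

By (M), the involution $y_2\mapsto-y_2$ of $S$ induces an involution $f\in\operatorname{Aut}(X)$. We now show that $\mathcal B_O$ consists of eighteen curves, all contracted by $\eta f$.

### Step 3. The conics

Let $P=(x_P,y_P)$ be a flex other than $O$, and write its tangent $T_P$ as $y=\ell_P(x)$. Then
$$g(x)=\ell_P(x)^2+(x-x_P)^3,\qquad \ell_{-P}=-\ell_P. \tag{5}$$
We have $\ell_P(x_P)=y_P\neq0$, because $P$ has order 3. Also $\ell_P$ is not constant, since otherwise (5) gives $x_P=0$ and $a=0$.

Fix a primitive sixth root of unity $\zeta$. For $\varepsilon=\pm1$, consider the line
$$\Lambda_P^\varepsilon:\quad x_1=x_P+t,\qquad x_2=x_P+\zeta^\varepsilon t$$
in the $(x_1,x_2)$-plane. On it $x_1-x_2=\zeta^{-\varepsilon}t$, so
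$$(x_1-x_P)^3=t^3,\qquad (x_2-x_P)^3=(x_1-x_2)^3=-t^3 .$$
By (5), equations (3) reduce over $\Lambda_P^\varepsilon$ to
$$y_1^2=\ell_P(x_1)^2,\qquad y_2^2=\ell_P(x_2)^2. \tag{6}$$
Thus $S$ contains the following two curves over $\Lambda_P^\varepsilon$, both parametrized by $t\ne0$:
$$\alpha_P^\varepsilon:\ (y_1,y_2)=(\ell_P(x_1),\,\ell_P(x_2)),\qquad \beta_P^\varepsilon:\ (y_1,y_2)=(\ell_P(x_1),\,-\ell_P(x_2)).$$
The involution exchanges them, and $\pi$ contracts $\alpha_P^\varepsilon$ to the cusp $T_P$.

**Lemma 3.** *The closure of $\pi(\beta_P^\varepsilon)$ is a smooth special conic through $T_O$.*

*Proof.* The lines in question join corresponding points under the affine isomorphism
$$T_P\to T_{-P},\qquad (x_1,\ell_P(x_1))\mapsto(x_2,-\ell_P(x_2)).$$
The point $T_P\cap T_{-P}$ is finite, and its abscissa is the zero of $\ell_P$, which is not $x_P$. So this point is not fixed. By (St), we obtain a smooth conic through $T_P$ and $T_{-P}$. The two points at infinity correspond, so the conic also contains $T_O$.

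Let $\pm Q$ be one of the three remaining pairs of flexes. The lines $\Lambda_P^\varepsilon$ and $\Lambda_Q^{-\varepsilon}$ have different slopes, so they meet at a point $(x_1,x_2)$. Here $x_1\ne x_2$, because $x_P\neq x_Q$. By (6), $\ell_Q(x_i)=\pm\ell_P(x_i)$ for $i=1,2$.

Replacing $Q$ by $-Q$ if necessary, assume $\ell_Q(x_1)=\ell_P(x_1)$. Since $\ell_Q\neq\ell_P$, we must have $\ell_Q(x_2)=-\ell_P(x_2)$. Hence $\beta_P^\varepsilon$ meets $\alpha_Q^{-\varepsilon}$, and the conic contains $T_Q$. This gives three more cusps. ∎

The sixteen curves $\beta_P^\varepsilon$ are distinct, and the birational morphism $\psi$ does not contract them. So the closures $B_P^\varepsilon$ of their images are sixteen distinct curves on $X$.

At most two curves on $X$ map onto a given conic. By Step 1, there are therefore exactly eight special conics through $T_O$, they are all smooth, and the $B_P^\varepsilon$ are all the curves mapping onto them. Moreover,
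$$\eta f(B_P^\varepsilon)=\pi(\alpha_P^\varepsilon)=\{T_P\}.$$

Every collinear triple of flexes avoiding $O$ is thus the omitted triple of a smooth special conic. Since $O$ is arbitrary, (a) follows.

### Step 4. The quartic

Let $\Gamma_O$ be the closure of the curve $p=0$. Give the line $ny=mx+c$ the homogeneous coordinates $(m:c:n)$, so that $T_O=(0:1:0)$. By (1), the equation of $\Gamma_O$ is
$$m^4+6mn^2c-3an^4=0.$$
This quartic has a triple point at $T_O$, and it contains the other cusps because $p$ vanishes there. It is irreducible, because its equation is linear in $c$ with coprime coefficients. (This uses $a\ne0$. For $a=0$ the line $m=0$ splits off.)

Any other such quartic would meet $\Gamma_O$ with total multiplicity at least $3\cdot3+8>16$, contradicting Bézout's theorem. This proves (b).

The function $q$ is not identically zero on $\Gamma_O$. By (2), exactly two curves of $X$ map onto $\Gamma_O$, namely $p=0$, $w=\pm\sqrt{-27}\,q$. By (4), both $x_1$ and $x_2$ have poles along each of them.

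The map $\eta f$ sends a general point of $X$ to the line through $(x_1,y_1)$ and $(x_2,-y_2)$. In homogeneous coordinates these two points are
$$\Big(1:\,m+\frac c{x_1}:\,\frac1{x_1}\Big)\qquad\text{and}\qquad\Big(1:\,-m-\frac c{x_2}:\,\frac1{x_2}\Big).$$
At a general point of either curve over $\Gamma_O$, they become $(1:m:0)$ and $(1:-m:0)$, with $m\ne0$. The line through them is the line at infinity. So $\eta f$ contracts both curves to $T_O$.

### Conclusion

The set $\mathcal B_O$ consists of $16+2$ curves. The automorphism $f$ sends each of them to a curve contracted by $\eta$, that is, to one of the eighteen members of $\mathcal A$. Hence $f(\mathcal B_O)=\mathcal A$. Since $f^2=1$, this proves (c). ∎

**Remark (origin of the model; not used in the proof).** A square root of the discriminant of a cubic polynomial orders its roots cyclically. Let $\mu$ be the Möbius transformation that permutes them in this order. Then $\{\infty,x_1,x_2\}$ is an orbit of $\mu$. Moving this orbit to $\{\infty,0,1\}$ makes the monic cubic take the values $1$ and $-1$ at $0$ and $1$. Up to $x\mapsto-x$, this is the normal form of Shanks's "simplest cubics" [S]. Equations (3) are these two conditions before normalization.

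## 3. The curve-by-curve statement

In [KRS, §5.4] the theorem is also stated with a prescribed matching of the eighteen curves. To recover it, we determine how $\mathcal A$ meets $\mathcal B_O$.

For $P\ne O$ put $A_P^\varepsilon=f(B_P^\varepsilon)$, the closure of $\psi(\alpha_P^\varepsilon)$. Then $A_P^+$ and $A_P^-$ are the two curves over $T_P$. We use the following automorphisms of $X$.

- The covering involution $\sigma$ swaps $(x_1,y_1)$ and $(x_2,y_2)$. It sends $A_P^\varepsilon$ to $A_P^{-\varepsilon}$ and $B_P^\varepsilon$ to $B_{-P}^{-\varepsilon}$.
- The involution $\iota$ changes the signs of both $y_i$. It covers the negation of $E$, and sends $A_P^\varepsilon$ to $A_{-P}^\varepsilon$ and $B_P^\varepsilon$ to $B_{-P}^\varepsilon$.
- Translations by $E[3]$ are projectivities preserving $E$, so they act on $(\check{\mathbb P}^2,C)$. Their lifts to $X$ form a group of order 18. Its Sylow 3-subgroup gives an action $R\mapsto\tau_R$ of $E[3]$ on $X$.

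We regard signs as elements of $\mathbb F_3$.

**Proposition 4.** *One can name the curves over $T_O$ as $A_O^\pm$, and choose a nondegenerate alternating form $e:E[3]\times E[3]\to\mathbb F_3$, so that $\tau_R(A_Q^\delta)=A_{Q+R}^\delta$ for all $Q,R,\delta$, and so that for $P\ne O$,*
$$B_P^\varepsilon\ \text{ meets }\ A_Q^\delta\iff\delta=\varepsilon+e(P,Q). \tag{7}$$

*Proof.* The surface $X$ is a double cover of the plane blown up at the cusps, and each exceptional curve pulls back to the sum of a pair in $\mathcal A$. By the projection formula, $B_P^\varepsilon$ meets exactly one curve over each cusp on its conic, and no other member of $\mathcal A$.

It meets $A_P^\varepsilon$ where $y_2=0$, and $A_{-P}^\varepsilon$ where $y_1=0$. By the proof of Lemma 3, it meets $A_Q^{-\varepsilon}$ for three flexes $Q\notin\langle P\rangle$. By Step 1, these form a coset $M_P^\varepsilon$ of $\langle P\rangle$. Since $\sigma(B_P^+)\neq B_P^-$, the curves $B_P^+$ and $B_P^-$ lie over different conics. So $M_P^+$ and $M_P^-$ are the two nontrivial cosets.

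The automorphism $\tau_P$ preserves these two conics and has order 3, so it preserves each $B_P^\varepsilon$. It follows that $\tau_P(A_Q^\delta)=A_{Q+P}^\delta$ whenever $P$ and $Q$ are linearly independent. Thus $\tau_{-Q}(A_Q^\delta)$ is the same for any two independent values of $Q$, and hence for all $Q\ne O$. Call this curve $A_O^\delta$.

The translation rule now holds for all $Q$ and $R$. By $\tau_P$-invariance, $B_P^\varepsilon$ meets $A_O^\varepsilon$.

Let $e(P,\cdot)$ be the linear form equal to $1$ on $M_P^+$, and put $e(O,\cdot)=0$. Then (7) restates the incidences just found. For independent $P,Q$, applying $f$ shows that $B_P^\varepsilon$ meets $A_Q^{-\varepsilon}$ exactly when $B_Q^{-\varepsilon}$ meets $A_P^\varepsilon$. By (7), $e(P,Q)=-e(Q,P)$. Both sides vanish for dependent $P,Q$. So $e$ is bilinear, alternating and nondegenerate. ∎

Put $B_O^\varepsilon=f(A_O^\varepsilon)$. By (7), this is the curve over $\Gamma_O$ that meets $A_Q^\varepsilon$ for all $Q\ne O$. Also by (7), $\sigma$ exchanges $A_O^+$ and $A_O^-$, while $\iota$ preserves each. Taking the compositions $f\sigma^i\iota^l\tau_{-R}$ gives the following.

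**Corollary 5.** *For every flex $R$ and all signs $\kappa,\kappa'$, there is an automorphism of $X$ sending $A_Q^\delta$ to $B_{\kappa(Q-R)}^{\kappa'\delta}$ for all $Q$ and $\delta$.*

### Translation into the notation of [KRS]

Their numbering of the cusps identifies the $k$-th flex $P_k$ with $(u,v)\in\mathbb F_3^2$, where $k=1+u+3v$ and $0\le u,v\le2$. Take $O=P_1$.

They specify the target curves $B_k,B_k'$ by their classes, which record which of the curves $A_i,A_i'$ they meet. For a curve over a conic, record $+1$ at $P_i$ if it meets $A_i$, $-1$ if it meets $A_i'$, and $0$ otherwise. For $k\ne5$, their definitions give the functions $-1+L_k$ for $B_k$ and $1+L_k$ for $B_k'$, as follows.

| $k$ | 1 | 2 | 3 | 4 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| $B_k$ | $\Theta_{12}$ | $\Theta_{14}$ | $\Theta_{16}$ | $\Theta_{2}$ | $\Theta_{4}$ | $\Theta_{8}$ | $\Theta_{6}$ | $\Theta_{10}$ |
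| $B_k'$ | $\Theta_{9}$ | $\Theta_{5}$ | $\Theta_{7}$ | $\Theta_{3}$ | $\Theta_{1}$ | $\Theta_{15}$ | $\Theta_{13}$ | $\Theta_{11}$ |
| $L_k$ | $u-v$ | $u$ | $u+v$ | $-v$ | $v$ | $-u-v$ | $-u$ | $v-u$ |

In every column $L_k=\det(P_k-P_5,\ \cdot\ )$.

Two affine functions on $\mathbb F_3^2$ with the same zero line agree up to sign. Comparing with (7), their naming of the pairs $A_k,A_k'$ therefore agrees with ours up to one global sign. After replacing $\zeta$ by $\zeta^{-1}$ if necessary, $A_k=A_{P_k}^+$.

Write $e=\kappa\det$. Then, for $k\ne5$,
$$B_k=B^-_{\kappa(P_k-P_5)},\qquad B_k'=B^+_{\kappa(P_k-P_5)}.$$
Corollary 5, with $R=P_5$ and $\kappa'=-1$, gives an automorphism sending $(A_k,A_k')$ to $(B_k,B_k')$ for every $k\neq5$. It sends $(A_5,A_5')$ to the pair $(B_O^-,B_O^+)$ over the quartic. This is the statement of [KRS, §5.4].

The order of this last pair agrees with the matrix printed in [KRS]. The class formulas in their appendix have the names $\gamma_1,\gamma_1'$ of these two curves interchanged. In their setting of Picard number 19 the order is forced. Indeed, an automorphism preserving each of the nine pairs in $\mathcal A$ preserves $\eta^*\mathcal O(1)$ and induces a projectivity fixing every cusp, so it is $1$ or $\sigma$.
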